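\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\bX}{\bar{X}}
\newcommand{\nd}{\frac{n}{2}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dC}{\dot{C}^\infty(\bar{X})}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Resonances and scattering poles by local degrees]
{Resonances, scattering poles and local degrees on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 35P25}

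\begin{abstract}
We give a short proof of Guillarmou's formula comparing the multiplicities
of resonances and of scattering poles on an even asymptotically hyperbolic
manifold. A pole is measured by its local degree, the rank of the Hankel
matrix of its polar coefficients. One passes from the resolvent to the
scattering operator by taking a boundary value, transposing, and taking a
boundary value again. None of these operations changes the local degree.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a simpler proof of the theorem of Guillarmou
\cite[Th.~1.1]{G2} which expresses the multiplicity of a scattering pole in
terms of resonances, including the correction term at the points of
$\nd-\nn$. Throughout, $\nn=\{1,2,\dots\}$ and $\nn_0=\nn\cup\{0\}$.

Let $\bX$ be a smooth compact manifold of dimension $n+1$, each component
of which has non-empty boundary, and let $X$ be its interior. A metric $g$
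on $X$ is \textsl{even asymptotically hyperbolic} if
\begin{equation}\label{even}
g=\frac{dx^2+h(x^2)}{x^2}
\end{equation}
in a collar of $\pl\bX$, where $x$ is a boundary defining function and
$h(t)$ is a family of metrics on $\pl\bX$, smooth up to $t=0$. We fix such
an $x$. Every metric conformal to $h(0)$ arises from such a choice
\cite[\S 2]{G1}. We write $\sigma_{pp}(\Delta_g)$ for the finite set of
$L^2$ eigenvalues of the Laplacian, and $\dC$ for the smooth functions
vanishing to infinite order at $\pl\bX$. Set
\[L(\la):=\Delta_g-\la(n-\la),\qquad R(\la):=L(\la)^{-1}
\quad(\Re(\la)>n).\]
The continuation of $R(\la)$ is due to Mazzeo--Melrose \cite{MM} and
Guillarmou \cite{G1}. In the following form it is also given by Vasy's
method \cite{V}, see \cite[Th.~1--3]{Z}.

\begin{itemize}
\item[(A)] The family $x^{-\la}R(\la):\dC\to C^\infty(\bX)$ of continuous
operators extends meromorphically to $\cc$, with polar coefficients of
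finite rank. Its poles in $\{\Re(\la)>\nd\}$ are the points where
$\la(n-\la)\in\sigma_{pp}(\Delta_g)$.
\end{itemize}
We regard $R(\la)$ as a map $\dC\to C^\infty(X)$. Its poles are the
\textsl{resonances}, and for $\la_0\neq\nd$ one sets
\[m(\la_0):=\rank\Res_{\la_0}\big((n-2\la)R(\la)\big).\]

If $\Re(\la)=\nd$, $\la\neq\nd$ and $f\in C^\infty(\pl\bX)$, exactly one
function $u$ satisfies
\begin{equation}\label{problem}
L(\la)u=0,\quad u=x^{n-\la}F+x^{\la}G,\quad F,G\in C^\infty(\bX),\quad
F|_{\pl\bX}=f.
\end{equation}
The \textsl{scattering operator} is $S(\la)f:=G|_{\pl\bX}$. With
$\Lambda:=(1+\Delta_{h(0)})^{1/2}$, its renormalization is
\begin{equation}\label{stilde}
\tS(\la):=2^{2\la-n}\frac{\Gamma(\la-\nd)}{\Gamma(\nd-\la)}\,
\Lambda^{\nd-\la}S(\la)\Lambda^{\nd-\la}.
\end{equation}
We use the following standard properties, from Joshi--S\'a Barreto
\cite{JSB}, Graham--Zworski \cite[\S 3]{GRZ} and \cite[\S 3]{G1}. The last
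one is contained in \cite[Prop.~3.5 and 3.6]{GRZ}.

\begin{itemize}
\item[(B)] $S(\la)$ extends to a meromorphic family on $\cc$ of continuous
operators on $C^\infty(\pl\bX)$. On $L^2(\pl\bX)$, the family $\tS(\la)-1$
is compact and meromorphic, with polar coefficients of finite rank, and
$\tS(\la)^{-1}=\tS(n-\la)$. If $k\in\nn$ and
$\frac{n^2}{4}-k^2\notin\sigma_{pp}(\Delta_g)$, then $S(\la)$ has a simple
pole at $\nd+k$, whose residue is an elliptic differential operator of
order $2k$.
\end{itemize}
The poles of $\tS(\la)$ are the \textsl{scattering poles}, and for any
$\la_0$ one sets
\[\nu(\la_0):=-\Tr\Res_{\la_0}\big(\tS'(\la)\tS(\la)^{-1}\big).\]
Finally, we introduce the finite set
\[Z:=\{\la\in\tfrac n2-\nn\,;\ \la(n-\la)\in\sigma_{pp}(\Delta_g)\}.\]

\begin{theo}[Guillarmou]\label{main}
Let $(X,g)$ be even asymptotically hyperbolic, and suppose that
$\Re(\la_0)<\nd$ and $\la_0\notin Z$. Then $R(\la)$ has a pole at $\la_0$
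exactly when $S(\la)$ has one, and
\[m(\la_0)=m(n-\la_0)+\nu(\la_0)
-\mathbf{1}_{\nd-\nn}(\la_0)\dim\ker\Res_{n-\la_0}S(\la).\]
\end{theo}

\textsl{Remark 1}: the set excluded in \cite[Th.~1.1]{G2} consists of the
$\la\in\frac12(n-\nn)$ with $\la(n-\la)\in\sigma_{pp}(\Delta_g)$. It contains
$Z$, so every case of that theorem is covered. Guillarmou and Naud
\cite{GN} later reached the points of $Z$ on convex co-compact quotients,
by perturbing the eigenvalue and applying the theorem. We do not revisit
that extension.\\

\textsl{Remark 2}: (A) and (B) give the statement its meaning, and say
nothing about how the multiplicities compare. We quote two other results,
both also used in \cite{G2}. One is the Gohberg--Sigal theorem, stated in
Section 2. The other is Mazzeo's unique continuation theorem \cite{MA}:
\begin{itemize}
\item[(C)] If $u\in\dC$ and $L(\la)u=0$ for some $\la\in\cc$, then $u=0$.
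\end{itemize}
\medskip

Earlier proofs follow two routes. Borthwick and Perry \cite{BP} work away
from $\frac12(n-\nn)$ and use Agmon's perturbation theory to reduce to
simple poles. Guillop\'e and Zworski \cite{GZ} on surfaces (see also the
book \cite{B}), and Guillarmou \cite{G2} in general, use normal forms. The
proof in \cite{G2} consists of two different inequalities. For one, a Jordan
factorization of the polar part of $R(\la)$ is restricted to the boundary
of the stretched product and compared with a canonical system of root
functions. For the other, a factorization of $\tS(\la)$ is inserted into
the formula for $R(\la)-R(n-\la)$, and the contribution of the eigenvalues
is projected out. A third argument identifies the term $m(n-\la_0)$.

We replace these steps by one chain of equalities,
\[m(\la_0)=\delta_{\la_0}(R)=\delta_{\la_0}(E)=\delta_{\la_0}(\cP)
=\delta_{\la_0}(S).\]
Here $\delta_{\la_0}(M)$ is the number of linear conditions that a
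holomorphic function $f(\la)$ must satisfy for $M(\la)f(\la)$ to have no pole
at $\la_0$. The operator $E$ is the boundary value of $R$, and $\cP$ is the
Poisson operator. The first equality comes from the resolvent equation and
the third from Green's formula. The second and the fourth come from the
same fact: an outgoing solution has a pole only if its boundary value has
one (Lemma \ref{key}). The order of the pole plays no role, and the same
chain at $n-\la_0$ produces the term $m(n-\la_0)$.

The number $\delta_{\la_0}$ is the local degree of linear systems theory
\cite{BGKR}, and the scheme is modelled on Kalman's principle that an
observable and controllable realization is minimal. For resonances, the
closest idea is in the work of Hansen--Hilgert--Parthasarathy \cite{HHP}
and Delarue--Hilgert \cite{DH}. On rank one symmetric and locally symmetric
spaces, they use a boundary value map to identify the ranges of the two
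residues at a simple pole. Behrndt and ter Elst \cite{BE} prove a related
correspondence for Jordan chains of Dirichlet-to-Neumann maps. The
construction of $\cP$ below is that of \cite{GRZ}. The appeal to (C), and the
shift of exponents which produces the kernel term, are taken from
\cite{G2}.

\section{Background on local degrees}

Let $V$ be a vector space and $W$ a Fr\'echet space. Let $M(\la):V\to W$ be
linear maps such that, for some $p\in\nn$, the function
$(\la-\la_0)^pM(\la)f$ is holomorphic near $\la_0$ for every $f\in V$.
Denote by $V[\la]$ the polynomials with coefficients in $V$, and put
\[\cN_{\la_0}(M):=\{f\in V[\la]\,;\ M(\la)f(\la)
\textrm{ is holomorphic at }\la_0\}.\]
The \textsl{local degree} of $M$ at $\la_0$ is
\[\delta_{\la_0}(M):=\dim\big(V[\la]/\cN_{\la_0}(M)\big)
\in\nn_0\cup\{\infty\}.\]
It is zero exactly when $M$ has no pole at $\la_0$.

Let $\sum_{j\geq1}M_j(\la-\la_0)^{-j}$ be the polar part of $M$, so that
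$M_j=0$ for $j>p$. If $f=\sum_jf_j(\la-\la_0)^j$ and $i\geq0$, the
coefficient of $(\la-\la_0)^{-i-1}$ in $Mf$ is $\sum_jM_{i+j+1}f_j$. Hence
the local degree is the rank of a Hankel matrix:
\begin{equation}\label{hankel}
\delta_{\la_0}(M)=\rank\big[(M_{i+j+1})_{0\leq i,j<p}:V^p\to W^p\big].
\end{equation}
We need two elementary properties.

(i) \textsl{Transposition.} Let $M^t(\la):V'\to W'$ be a second such
family. Suppose that $\langle Mf,\phi\rangle=\langle f,M^t\phi\rangle$ for
$f\in V$ and $\phi\in V'$, with bilinear pairings which separate the points of
$W$ and of $W'$. Then $\delta_{\la_0}(M)=\delta_{\la_0}(M^t)$. Indeed, the two
Hankel matrices define the same bilinear form on $V^p\times (V')^p$, and
each has the rank of this form.

(ii) \textsl{Invariance.} Suppose that $V$ is also a Fr\'echet space and
that $M$ is a meromorphic family of continuous operators. By
\eqref{hankel}, restricting $M$ to a dense subspace does not change the
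local degree, since finite-dimensional subspaces of $W^p$ are closed.
Moreover, only $f_0,\dots,f_{p-1}$ affect the polar part of $Mf$, so
holomorphic germs may replace polynomials in the definition. The local
degree is therefore unchanged by a biholomorphic change of the variable
$\la$, and by multiplying $M$ on either side by a holomorphic family with
holomorphic inverse.\\

Now let $M(\la)$ act on a Hilbert space and be invertible in a punctured
neighbourhood of $\la_0$. Assume that $M(\la)-1$ is compact and meromorphic,
with polar coefficients of finite rank. The theorem of Gohberg and Sigal
\cite{GS} states that near $\la_0$
\begin{equation}\label{gs}
M(\la)=U_1(\la)\Big(P_0+\sum_{l=1}^r(\la-\la_0)^{k_l}P_l\Big)U_2(\la),
\end{equation}
and that $\Tr\Res_{\la_0}(M'M^{-1})=\sum_lk_l$. Here the $U_i^{\pm1}$ are
holomorphic and the $k_l$ are non-zero integers. The $P_l$ are mutually
annihilating projections with sum $1$, and $P_1,\dots,P_r$ have rank one.

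\begin{lem}\label{index}
For such a family $M$,
\begin{equation}\label{index1}
-\Tr\Res_{\la_0}(M'M^{-1})=\delta_{\la_0}(M)-\delta_{\la_0}(M^{-1}).
\end{equation}
If $M^{-1}$ is holomorphic at $\la_0$, then also
\begin{equation}\label{index2}
-\Tr\Res_{\la_0}(M'M^{-1})=\delta_{\la_0}\big((\la-\la_0)M\big)
+\dim\ker M^{-1}(\la_0).
\end{equation}
\end{lem}
\textsl{Proof}: by (ii), we may drop $U_1$ and $U_2$ when computing local
degrees. The scalar function $(\la-\la_0)^k$ has local degree
$\max(-k,0)$. Thus $\delta_{\la_0}(M)=\sum_l\max(-k_l,0)$ and
$\delta_{\la_0}(M^{-1})=\sum_l\max(k_l,0)$, which gives \eqref{index1}. If
$M^{-1}$ is holomorphic, all the $k_l$ are negative. Then
$\dim\ker M^{-1}(\la_0)=r$ and
$\delta_{\la_0}((\la-\la_0)M)=\sum_l(-k_l-1)$, which gives \eqref{index2}.
\qed

\section{Resonances and scattering poles}

\subsection{Boundary expansions}
By \eqref{even}, in the collar we have
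\[\Delta_g=-(x\pl_x)^2+nx\pl_x
+x^2\big(\Delta_{h(x^2)}+\gamma(x^2)\,x\pl_x\big),\qquad
\gamma(t):=-\pl_t\log\det h(t).\]
Let $v\in C^\infty(\bX)$ have Taylor series $\sum_jv_jx^j$, with
$v_j\in C^\infty(\pl\bX)$. Collecting powers of $x$, we see that
$L(\la)(x^\la v)\in\dC$ if and only if
\[j(2\la-n+j)\,v_j=\sum_{1\leq i\leq j/2}D_{ij}(\la)v_{j-2i}
\qquad\textrm{for all }j\geq1.\]
The $D_{ij}(\la)$ are differential operators on $\pl\bX$, polynomial in
$\la$. When $2\la\notin\zz$, this system is equivalent, by induction on $j$, to
\begin{equation}\label{taylor}
v_{2j+1}=0,\qquad
v_{2j}=\frac{Q_j(\la)v_0}{(\la-\nd+1)\cdots(\la-\nd+j)}\qquad(j\geq0).
\end{equation}
Here $Q_0=1$, and the $Q_j(\la)$ are again differential operators on
$\pl\bX$, polynomial in $\la$.

\subsection{Resolvent}
The identities $L(\la)R(\la)=R(\la)L(\la)=1$ hold on $\dC$ for
$\Re(\la)>n$, and so on $\cc$ by continuation.

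\begin{lem}\label{mult}
If $\la_0\neq\nd$, then $\delta_{\la_0}(R)=m(\la_0)$.
\end{lem}
\textsl{Proof}: by (ii), we may use $z=\la(n-\la)$ as the local variable.
Let $\sum_{j\geq1}A_j(z-z_0)^{-j}$ be the polar part of $R$ at
$z_0=\la_0(n-\la_0)$, so that $m(\la_0)=\rank A_1$. Put $N:=L(\la_0)$. Since
$L=N-(z-z_0)$, the two identities above give the familiar relations
$A_{j+1}=NA_j=A_jN$. The Hankel matrix of $R$ is therefore
$(N^iA_1N^j)_{i,j}$. It factors through $A_1$ and has $A_1$ as a block, so
its rank is that of $A_1$.
\qed\\

By (A), the boundary value of the resolvent,
\[E(\la):\dC\to C^\infty(\pl\bX),\qquad
E(\la)\phi:=\big(x^{-\la}R(\la)\phi\big)\big|_{\pl\bX},\]
is meromorphic on $\cc$. The next lemma is the main point of the proof.

\begin{lem}\label{key}
Let $\la_0\in\cc\setminus Z$, and let $\phi(\la)$ be holomorphic near $\la_0$
with values in $\dC$. Then $R(\la)\phi(\la)$ is holomorphic at $\la_0$ if and
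only if $E(\la)\phi(\la)$ is.
\end{lem}
\textsl{Proof}: the function $v(\la):=x^{-\la}R(\la)\phi(\la)$ is meromorphic
with values in $C^\infty(\bX)$, and its boundary value is $v_0=E\phi$. Its
polar coefficients vanish if they vanish on $X$, so $v$ is holomorphic
exactly when $R\phi$ is. This proves the `only if' part.

Conversely, suppose that $v_0$ is holomorphic while $v$ has a pole of order
$p\geq1$, with leading coefficient $w\neq0$. Multiply the equation
$L(\la)(x^\la v(\la))=\phi(\la)$ by $(\la-\la_0)^p$ and let $\la\to\la_0$. We get
\[L(\la_0)(x^{\la_0}w)=0.\]
The Taylor coefficients $v_j(\la)$ satisfy \eqref{taylor} in a punctured
neighbourhood of $\la_0$, and $w_j=0$ whenever $v_j(\la)$ is holomorphic at
$\la_0$.

If $\la_0\notin\nd-\nn$, no denominator in \eqref{taylor} vanishes at
$\la_0$. All the $w_j$ are then zero, so $x^{\la_0}w\in\dC$, which contradicts
(C).

If $\la_0=\nd-k$ with $k\in\nn$, then \eqref{taylor} gives $w_j=0$ for $j<2k$.
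Hence $x^{\la_0}w=O(x^{\nd+k})$ is an $L^2$ eigenfunction, which contradicts
$\la_0\notin Z$.
\qed

\subsection{Scattering matrix}
We solve \eqref{problem} as in \cite[\S 3]{GRZ}. For
$f\in C^\infty(\pl\bX)$, take the series \eqref{taylor} with $v_0=f$ and with
$n-\la$ in place of $\la$, and sum it by Borel's method:
\[F_f(\la):=\Gamma(\tfrac n2-\la+1)\sum_{j\geq0}\chi(x/\eps_j)\,x^{2j}\,
\frac{Q_j(n-\la)f}{\Gamma(\nd-\la+j+1)}.\]
Here $\chi\in C_c^\infty(\mathbb{R})$ equals $1$ near $0$. The $\eps_j>0$ are so
small that each term is supported in the collar and, for $j\geq1$, the
$j$-th term has $C^j$ norm at most $2^{-j}$ when $|\la|\leq j$. The sum is
then entire with values in $C^\infty(\bX)$. Thus $F_f(\la)$ is holomorphic
outside $\nd+\nn$ and equals $f$ on $\pl\bX$. Since $L(\la)=L(n-\la)$, the
function
\[\phi_f(\la):=L(\la)\big(x^{n-\la}F_f(\la)\big)\]
takes its values in $\dC$, and it too is holomorphic outside $\nd+\nn$. The
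Poisson operator is
\begin{equation}\label{poisson}
\cP(\la)f:=x^{n-\la}F_f(\la)-R(\la)\phi_f(\la)\in C^\infty(X).
\end{equation}
By (A), $\cP(\la)f$ solves \eqref{problem} away from a discrete set of $\la$.
Therefore
\begin{equation}\label{scat}
S(\la)f=-E(\la)\phi_f(\la),
\end{equation}
first on the line $\Re(\la)=\nd$, and then on $\cc$ by continuation.

Let $\langle\cdot,\cdot\rangle$ denote the bilinear pairings given by
integration on $(X,g)$ and on $(\pl\bX,h(0))$. We recall the proof of the
standard identity
\begin{equation}\label{green}
\langle\cP(\la)f,\phi\rangle=(2\la-n)\langle f,E(\la)\phi\rangle,
\qquad\phi\in C_c^\infty(X).
\end{equation}
By continuation, we may assume that $\Re(\la)>n$ and $2\la\notin\zz$. Put
$u:=\cP(\la)f$ and $w:=R(\la)\phi$. For small $\eps>0$, Green's formula on
$\{x\geq\eps\}$ gives
\[\langle u,\phi\rangle=\eps^{-n}\int_{x=\eps}
(u\,x\pl_xw-w\,x\pl_xu)\,d\mathrm{vol}_{h(\eps^2)}.\]
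The leading terms of $u$ and $w$ are $x^{n-\la}f$ and $x^\la E(\la)\phi$, so
letting $\eps\to0$ yields \eqref{green}. In particular, $\cP(\la)f$ is linear in
$f$ and does not depend on the $\eps_j$.

\begin{cor}\label{chain}
If $\la_0\notin Z\cup(\nd+\nn_0)$, then
\[m(\la_0)=\delta_{\la_0}(R)=\delta_{\la_0}(E)=\delta_{\la_0}(\cP)
=\delta_{\la_0}(S).\]
\end{cor}
\textsl{Proof}: the first equality is Lemma \ref{mult}. The second holds
because $\cN_{\la_0}(R)=\cN_{\la_0}(E)$ by Lemma \ref{key}. The third follows
from \eqref{green}, (i) and (ii), since $2\la_0\neq n$ and $C_c^\infty(X)$ is
dense in $\dC$.

For the fourth, let $f(\la)=\sum_j\la^jf_j$ be a polynomial with coefficients
in $C^\infty(\pl\bX)$. The function $\phi(\la):=\sum_j\la^j\phi_{f_j}(\la)$ is
holomorphic near $\la_0$ with values in $\dC$. By \eqref{poisson},
$\cP f+R\phi$ is holomorphic at $\la_0$, and by \eqref{scat}, $Sf=-E\phi$.
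Lemma \ref{key} now shows that $\cP f$ is holomorphic at $\la_0$ if and only if
$Sf$ is. In other words, $\cN_{\la_0}(\cP)=\cN_{\la_0}(S)$.
\qed\\

\textsl{Proof of Theorem \ref{main}}: Corollary \ref{chain} gives
$\delta_{\la_0}(R)=\delta_{\la_0}(S)=m(\la_0)$. In particular, $R$ has a pole at
$\la_0$ exactly when $S$ has one.

By (ii), local degrees of $\tS$ can be computed on the dense subspace
$C^\infty(\pl\bX)$ of $L^2(\pl\bX)$. On this subspace $\Lambda^{\nd-\la}$ is
holomorphic with holomorphic inverse. Only the scalar factor in
\eqref{stilde} can therefore make the local degrees of $S$ and $\tS$ differ.

Suppose first that $\la_0\notin\nd-\nn$. The scalar factor is holomorphic and
non-zero at $\la_0$ and at $n-\la_0$, and Corollary \ref{chain} applies at both
points. From \eqref{index1} and $\tS(\la)^{-1}=\tS(n-\la)$ we obtain
\[\nu(\la_0)=\delta_{\la_0}(S)-\delta_{n-\la_0}(S)=m(\la_0)-m(n-\la_0).\]

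Suppose now that $\la_0=\nd-k$ with $k\in\nn$. Since $\la_0\notin Z$, we have
$m(n-\la_0)=0$ by (A), and $S$ has a simple pole at $n-\la_0$ by (B). The
scalar factor has a simple zero at $n-\la_0$. Hence $\tS^{-1}$ is holomorphic at
$\la_0$, with value
\[\tS(n-\la_0)=C\,\Lambda^{-k}\big(\Res_{n-\la_0}S\big)\Lambda^{-k},
\qquad C\neq0.\]
As the residue is elliptic, the kernel of this operator on $L^2(\pl\bX)$ has
dimension $\dim\ker\Res_{n-\la_0}S$. The scalar factor has a simple pole at
$\la_0$, so that
\[\delta_{\la_0}\big((\la-\la_0)\tS\big)=\delta_{\la_0}(S)=m(\la_0).\]
Formula \eqref{index2} now reads
$\nu(\la_0)=m(\la_0)+\dim\ker\Res_{n-\la_0}S$, as required.
\qed

\end{document}
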